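# The Paouris–Valettas small deviation inequality: a characterization for product measures, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paouris and Valettas proved that a convex function of a Gaussian vector has a sub-Gaussian lower tail on the scale of its own standard deviation. We determine exactly which laws on ℝ can replace the Gaussian law in this dimension-free inequality, and we give a one-dimensional formula for the best constant. We also prove the inequality, with the optimal exponent, for log-concave measures of bounded condition number. For norms of Gaussian vectors we obtain a strictly larger rate, which is optimal at every scale. No proof uses Ehrhard's inequality.

## 1. Introduction

### 1.1 Known results

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, let $f$ be convex, and suppose $\sigma^2=\operatorname{Var}f(Z)\in(0,\infty)$. Paouris and Valettas [14] deduced from Ehrhard's inequality that
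$$\mathbb P\big(f(Z)\le \mathbb Ef(Z)-t\sigma\big)\le e^{-ct^2},\qquad t>1. \tag{1}$$
They also proved a median form, in which $\mathbb Ef$ and $\sigma$ are replaced by a median $M$ and by $\mathbb E(f-M)_+$.

Valettas [18] found the sharp median form, and Chen [2] proved (1) with $c=1/2$. Huang, Tang and Wang [8] then found the exact supremum of the left side of (1) for every $t$. It lies between $\Phi(-t)$ and $e^{-t^2/2}$. They also obtained sharp polynomial bounds for spherical Cauchy-type measures. So (1) can now be improved only by weakening the hypothesis on the measure or by using more about $f$.

To our knowledge, all previously known non-Gaussian cases of (1) come from rewriting $f$ as a convex function of Gaussians. The main example is that of nondecreasing convex functions of exponential or chi-square variables [14, 18, 2, 5]. For general log-concave measures only an exponential bound holds [15]. Dimension-free concentration of convex functions on the scale of the *Lipschitz constant* is characterized in [7], but that scale can be much larger than $\sigma$.

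For a norm, [14] gives $\mathbb P(\|Z\|\le\varepsilon M)\le\frac12\varepsilon^{cM^2/\sigma^2}$ for $\varepsilon<1/2$, with an unspecified constant $c$. Estimates in terms of other parameters, again up to universal constants, appear in [13, 12].

### 1.2 New results

Let $\mu$ be a law on $\mathbb R$ with finite positive variance, and let $X\sim\mu$. Let $K(\mu)$ be the least $K$ such that
$$\mu^n\big(f\le \mathbb Ef-t\sqrt{\operatorname{Var}f}\,\big)\le e^{-t^2/(2K)} \tag{2}$$
for all $n$, all $t>0$ and all convex $f:\mathbb R^n\to\mathbb R$ with $0<\operatorname{Var}_{\mu^n}f<\infty$. If there is no such $K$, put $K(\mu)=\infty$. Define $K^\uparrow(\mu)$ in the same way, using only convex functions that are nondecreasing in each coordinate.

Write $F$ for the distribution function of $\mu$ and $Q_\mu(u)=\inf\{x:F(x)\ge u\}$. Put
$$q(p)=Q_\mu(1-p),\qquad s(p)=\|(X-q(p))_+\|_2 .$$
We call the right tail of $\mu$ **regular** if there are $C_0<\infty$ and $\theta\in(0,1)$ such that
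$$0<s(v)\le C_0\,(v/p)^{\theta}\,s(p)\qquad\text{for }0<p\le v\le\tfrac12 . \tag{R}$$
We call it **sub-Gaussian** if $\mathbb Ee^{cX_+^2}<\infty$ for some $c>0$. The same notions for the left tail are defined through $-X$.

**Theorem 1.**

(a) $K(\mu)<\infty$ *if and only if both tails of $\mu$ are sub-Gaussian and regular.*

(b) $K^\uparrow(\mu)<\infty$ *if and only if the left tail is sub-Gaussian and the right tail is regular.*

No density, symmetry or log-concavity is assumed. The following examples are checked in Section 5.

- Part (a) covers densities proportional to $e^{-|x|^a}$ with $a\ge2$, and finite Gaussian mixtures.
- It covers $\mathrm{Beta}(a,b)$ exactly when $\min(a,b)>2$.
- Part (b) covers the gamma, Weibull and geometric laws, and Pareto laws with finite variance. It excludes the Poisson law.

For instance, with i.i.d. weights as in (b), every last passage time $\max_\pi\sum_{i\in\pi}X_i$ satisfies (2), with a constant independent of the family of paths.

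The best constant is given by a one-dimensional problem. Let $\mathcal H$ be the set of convex, Lipschitz, $C^1$ functions on $\mathbb R$, and let $D(\nu|\mu)$ denote relative entropy. For $h\in\mathcal H$ and a law $\nu$ with bounded density with respect to $\mu$, put
$$I(h,\nu)=\int_0^1h'(Q_\mu(u))\,\big(Q_\mu(u)-Q_\nu(u)\big)\,du .$$
Let $\Lambda(\mu)$ be the least $\Lambda$ (or $\infty$ if there is none) such that, for all such $h$ and $\nu$,
$$I(h,\nu)\le\sqrt{2\Lambda\operatorname{Var}_\mu(h)\,D(\nu|\mu)} . \tag{3}$$
Define $\Lambda^\uparrow(\mu)$ by restricting to nondecreasing $h$.

**Theorem 2.** *We have $K(\mu)=\Lambda(\mu)$ and $K^\uparrow(\mu)=\Lambda^\uparrow(\mu)$. Moreover, (2) holds for $\mu_1\otimes\dots\otimes\mu_n$ with $K=\max_iK(\mu_i)$. For nondecreasing convex $f$ it holds with $K=\max_iK^\uparrow(\mu_i)$.*

The next result allows dependent coordinates and covers both forms of the theorem of [14]. (Theorems 1 and 2 concern the variance form only.)

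**Theorem 3.** *Let $\mu=e^{-V}dx$ be a probability measure on $\mathbb R^n$ with $V\in C^2$ and $\alpha\,\mathrm{Id}\le\nabla^2V\le\beta\,\mathrm{Id}$, where $\alpha>0$. Put $\kappa=\beta/\alpha$. For convex $f$ with median $M$ and for $t>0$,*
$$\mu\big(f\le\mathbb Ef-t\sqrt{\operatorname{Var}f}\,\big)\le e^{-t^2/(2\kappa)},\qquad \mu\big(f\le M-t\,\mathbb E(f-M)_+\big)\le e^{-t^2/(128\kappa)},$$
*whenever the scale multiplying $t$ is finite and positive. The constant $1/(2\kappa)$ is optimal for every $\kappa\ge1$.*

The last result improves the Gaussian inequality itself for norms.

**Theorem 4.** *Let $N\not\equiv0$ be a seminorm on $\mathbb R^n$. Put $m=\mathbb EN(Z)$, $\sigma^2=\operatorname{Var}N(Z)$ and $k=m^2/(2\sigma^2)$. Then*
$$\mathbb P\big(N(Z)\le\varepsilon m\big)\le\big(\varepsilon\,e^{(1-\varepsilon^2)/2}\big)^{k},\qquad0<\varepsilon<1. \tag{4}$$
*For no $\varepsilon$ can the base $\varepsilon e^{(1-\varepsilon^2)/2}$ be replaced by a smaller number.*

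Equivalently, for $0<t<m/\sigma$,
$$\mathbb P\big(N(Z)\le m-t\sigma\big)\le\exp\Big(-\frac{t^2}2-\sum_{j\ge3}\frac{t^j}{2j}\Big(\frac\sigma m\Big)^{j-2}\Big).$$
As soon as $t^3\sigma/(6m)>\log(\sqrt{2\pi}(1+t))$, this is smaller than $\Phi(-t)$, and hence smaller than the optimal bound of [8] for general convex functions. Inequality (4) is also a sharp form of the small ball estimate of [14].

**Sources of ideas.** The coordinatewise coupling in Section 2 goes back to Marton [10] and Talagrand [17]. Deriving a transport inequality from dimension-free concentration by large deviations is Gozlan's method [6]. The limiting variance of L-statistics is classical [16]. Convexity and transport are combined in [15] to give bounds with $\mathbb E|\nabla f|^2$ in place of the variance. The entropy identity in Section 6 is the one behind [17, 3], and symmetry enters through the Poincaré inequality as in [4].

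## 2. Proof of Theorem 2

### 2.1 From one dimension to $n$ dimensions

Let $P=\mu_1\otimes\dots\otimes\mu_n$, where each $\mu_i$ satisfies (3) with the constant $\Lambda$. We claim that for convex $f\in L^2(P)$ and every law $\nu$ with bounded density with respect to $P$,
$$\mathbb E_Pf-\mathbb E_\nu f\le\sqrt{2\Lambda\operatorname{Var}_P(f)\,D(\nu|P)} . \tag{5}$$
If the event $E$ in (2) has positive probability, then $\nu=P(\cdot|E)$ has $D(\nu|P)=\log(1/P(E))$. So (5) gives (2) with $K=\Lambda$.

We may assume that $f$ is Lipschitz and $C^1$. Indeed, for large $j$ the convex Lipschitz functions $f_j(x)=\inf_y\{f(x-y)+j|y|\}$ lie above a fixed affine function and increase to $f$. They therefore converge to $f$ in $L^2(P)$. Each $f_j$ is a uniform limit of its mollifications. Both operations preserve monotonicity.

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Put $X_i=Q_{\mu_i}(U_i)$. Recursively put $Y_i=Q_{\nu_i}(U_i)$, where $\nu_i$ is the conditional law under $\nu$ of the $i$th coordinate, given that the earlier coordinates equal $Y_1,\dots,Y_{i-1}$. Then $X\sim P$ and $Y\sim\nu$. Almost surely $\nu_i$ has bounded density with respect to $\mu_i$, and the chain rule gives
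$$\sum_i\mathbb E\,D(\nu_i|\mu_i)=D(\nu|P).$$
Let
$$h_i(x)=\mathbb E\big[f(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_n)\,\big|\,U_1,\dots,U_{i-1}\big].$$
Then $h_i\in\mathcal H$, and $h_i$ is nondecreasing if $f$ is. By orthogonality of martingale differences,
$$\sum_i\mathbb E\operatorname{Var}_{\mu_i}(h_i)=\operatorname{Var}_Pf .$$
The difference $X_i-Y_i$ depends only on $U_1,\dots,U_i$, and $\mathbb E[\partial_if(X)|U_1,\dots,U_i]=h_i'(X_i)$. Convexity therefore gives
$$\mathbb Ef(X)-\mathbb Ef(Y)\le\sum_i\mathbb E\big[\partial_if(X)(X_i-Y_i)\big]=\sum_i\mathbb E\,I(h_i,\nu_i),$$
where the $i$th term is computed with respect to $\mu_i$. Now (3) and Cauchy–Schwarz give (5).

### 2.2 The converse

Assume $K=K(\mu)<\infty$. Fix $\nu$ with bounded density, and write $D=D(\nu|\mu)$. For a bounded nondecreasing function $J$ on $[0,1]$, put $h_J(x)=\int_0^xJ(F(y))\,dy$. We first show that
$$\int_0^1J\,(Q_\mu-Q_\nu)\le\sqrt{2K\operatorname{Var}_\mu(h_J)\,D}. \tag{6}$$

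Suppose first that $J$ is continuous. Let $z_{(1)}\le\dots\le z_{(n)}$ be the ordered coordinates of $z$, and put
$$f_n(z)=\sum_ia_iz_{(i)},\qquad a_i=\int_{(i-1)/n}^{i/n}J .$$
This is the maximum over permutations $\pi$ of $\sum_ia_{\pi(i)}z_i$, so it is convex. It is nondecreasing if $J\ge0$.

If $\eta_n$ is the empirical law of the $z_i$, then $f_n(z)=\int JQ_{\eta_n}$. For a sample from a law $\eta$ with finite mean, $\int|Q_{\eta_n}-Q_\eta|=\int|F_{\eta_n}-F_\eta|$ tends to $0$ in expectation. Hence $f_n\to\int JQ_\eta$ in mean under $\eta^n$.

As a function of $z_1$, the function $f_n$ has slope $a_r$ at almost every point $x$, where $r=1+\#\{i\ge2:z_i\le x\}$. Under $\mu^n$, the quantity $na_r$ is bounded and tends to $J(F(x))$, by the Glivenko–Cantelli theorem. So if $X_1',X_1,X_2,\dots$ are i.i.d. with law $\mu$, dominated convergence gives
$$n\big(f_n(X_1,X_2,\dots,X_n)-f_n(X_1',X_2,\dots,X_n)\big)\to h_J(X_1)-h_J(X_1')\quad\text{in }L^2 .$$
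By the Efron–Stein inequality, $\limsup_n n\operatorname{Var}_{\mu^n}f_n\le\operatorname{Var}_\mu h_J$.

We may assume that the left side of (6) is positive. Take a smaller number $\tau>0$ and let $E_n=\{f_n\le\mathbb E_{\mu^n}f_n-\tau\}$. Then $\nu^n(E_n)\to1$. The data processing inequality gives
$$nD\ge\nu^n(E_n)\log\frac1{\mu^n(E_n)}-\log2 ,$$
while (2) gives $\tau^2\le2K\operatorname{Var}_{\mu^n}(f_n)\log(1/\mu^n(E_n))$ for large $n$. Letting $n\to\infty$ proves (6) for continuous $J$.

A general $J$ is the limit, at every point, of continuous nondecreasing functions with the same bounds. To see this, interpolate linearly along finite sets that increase to a countable dense set containing $0$, $1$ and the discontinuities of $J$. Thus (6) holds in general by dominated convergence.

Now take $h\in\mathcal H$. For $0<u<1$, let $J(u)$ be the average of $h'$ over $[Q_\mu(u),Q_\mu(u+)]$, read as $h'(Q_\mu(u))$ when the interval is a point. Extend $J$ to $0$ and $1$ by taking limits. Then $J$ is bounded and nondecreasing, and $J=h'\circ Q_\mu$ almost everywhere.

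The nondegenerate intervals above are the closures of the bounded gaps in the support of $\mu$. Over each such gap, $J\circ F$ and $h'$ have the same integral. They agree at all other interior points of the convex hull of the support. Hence $h_J-h$ is constant on the support, and (6) becomes (3) with $\Lambda=K$.

If $h$ is nondecreasing then $J\ge0$, so the same argument gives $\Lambda^\uparrow\le K^\uparrow$. ∎

## 3. Theorem 1: sufficiency

By Theorem 2 it suffices to prove (3). In this section $C$ denotes constants depending only on $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Write
$$d\nu=\rho\,d\mu,\qquad D=D(\nu|\mu),\qquad G(x)=\mu(x,\infty),\qquad G_\nu(x)=\nu(x,\infty).$$
Note that $q(p)>x$ if and only if $p<G(x)$. Since $r\log r-r+1\ge\frac12(1-r)_+^2$ for $r\ge0$, we have
$$\|(1-\rho)_+\|\le\sqrt{2D}. \tag{7}$$

Here and in Section 4 we use the notation
$$p_j=2^{-j},\qquad x_j=q(p_j),\qquad s_j=s(p_j)\qquad(j\ge1).$$
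In particular, $x_1$ is the smallest median of $\mu$.

**Lemma 5.** *If the left tail of $\mu$ is sub-Gaussian, then*
$$\int_0^1(Q_\mu-Q_\nu)_+=\int_{\mathbb R}(G-G_\nu)_+\le C\sqrt D .$$

*Proof.* By Fubini's theorem both integrals equal $\int\psi\,d(\mu-\nu)$, where $\psi(x)=\int_0^x\mathbf 1_{\{G>G_\nu\}}$. We have $0\le\psi_\pm(x)\le x_\pm$. By (7),
$$\int\psi_+\,d(\mu-\nu)\le\|\psi_+\|\,\|(1-\rho)_+\|\le C\sqrt D.$$
The variable $\psi_-(X)$ is sub-Gaussian with a constant depending only on $\mu$. So for $\lambda>0$ the entropy inequality gives
$$\lambda\int\psi_-\,d(\nu-\mu)\le D+\log\mathbb E_\mu e^{\lambda(\psi_--\mathbb E_\mu\psi_-)}\le D+C\lambda^2 .$$
Optimizing in $\lambda$ finishes the proof. ∎

The next lemma is the main estimate.

**Lemma 6.** *Suppose the left tail is sub-Gaussian and the right tail is regular. If $h\in\mathcal H$ vanishes on $(-\infty,x_1]$, then $I(h,\nu)\le C\|h\|\sqrt D$.*

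*Proof.* The function $\omega(p)=h'(q(p))$ is nonnegative and nonincreasing, and it vanishes for $p\ge\frac12$. Since $h(x)\ge\omega(p)(x-q(p))_+$, we have $\omega(p)\le\|h\|/s(p)$. Because $\theta<1$, condition (R) yields
$$\int_0^v\omega(p)\,dp\le C\|h\|\,\frac v{s(v)},\qquad0<v\le\tfrac12 . \tag{8}$$
Replacing $Q_\mu-Q_\nu$ by its positive part and applying Fubini's theorem, we get
$$I(h,\nu)\le\int_{\mathbb R}\ell(x)\,dx,\qquad \ell(x)=\int_0^1\omega(p)\,\mathbf 1_{\{G_\nu(x)\le p<G(x)\}}\,dp .$$

On $[x_j,x_{j+1})$ we have $p_{j+1}<G\le p_j$, and $\ell(x)=0$ for $x\ge\sup_jx_j$. Put $\Delta_j=x_{j+1}-x_j$. Since $\mathbb P(X\ge x_{j+1})\ge p_j/2$,
$$\sqrt{p_j}\,\Delta_j\le\sqrt2\,s_j . \tag{9}$$
We split the integral of $\ell$ into three parts.

*The region $x<x_1$.* Here $G(x)>\frac12$. The average of $\omega$ over a final segment of $[0,\frac12]$ is at most its average over $[0,\frac12]$. So by (8),
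$$\ell(x)\le2\big(\tfrac12-G_\nu(x)\big)_+\int_0^{1/2}\omega\le C\|h\|\,\big(G(x)-G_\nu(x)\big)_+ .$$
By Lemma 5, this region contributes at most $C\|h\|\sqrt D$.

*The intervals $[x_j,x_{j+1})$ with $p_j<32D$.* By (8) and (9), each contributes at most
$$\Delta_j\int_0^{p_j}\omega\le C\|h\|\sqrt{p_j}.$$
The geometric sum of these terms is at most $C\|h\|\sqrt D$.

*The intervals $[x_j,x_{j+1})$ with $p_j\ge32D$.* Put $d(v)=\int_0^v(1-\rho(q(p)))_+\,dp$ and $d_j=d(p_j)$. Hardy's inequality and (7) give
$$\sum_{j\ge1}\frac{d_j^2}{p_j}\le2\sum_{j\ge1}\int_{p_j}^{2p_j}\frac{d(v)^2}{v^2}\,dv\le8\|(1-\rho)_+\|^2\le16D . \tag{10}$$
On one of the present intervals, $G-G_\nu\le d_j\le\sqrt{2Dp_j}\le p_j/4$. Thus $G_\nu>p_{j+2}$ there, and so $\ell\le d_jh'(x_{j+2})$. By Cauchy–Schwarz and (10), it remains to prove that
$$\sum_{j\ge1}p_j\Delta_j^2\,h'(x_{j+2})^2\le C\|h\|^2 . \tag{11}$$

For $j\ge2$ let $c_j=h'(x_j)-h'(x_{j-1})\ge0$. Convexity gives $\Delta_jh'(x_j)\le h(x_{j+1})$. Condition (R) gives $s_j\le Cs_{j+2}\le Cs_{j+1}$. Together with (9), these imply
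$$\sqrt{p_j}\,\Delta_jh'(x_{j+2})\le\sqrt{p_j}\,h(x_{j+1})+C\,(c_{j+1}s_{j+1}+c_{j+2}s_{j+2}).$$
We have $h(q(p))\ge h(x_{j+1})$ for $p\in(p_{j+2},p_{j+1}]$, so $\sum_jp_jh(x_{j+1})^2\le4\|h\|^2$. Also $h(x)\ge\sum_jc_j(x-x_j)_+$, with all terms nonnegative, so $\sum_jc_j^2s_j^2\le\|h\|^2$. This proves (11). ∎

**Proof of sufficiency.** Take $h\in\mathcal H$, nondecreasing in case (b), and let $\sigma^2=\operatorname{Var}_\mu h$. Put
$$g(x)=h(x)-h(x_1)-h'(x_1)(x-x_1)\ge0 .$$
We first show that
$$|h'(x_1)|+\|g\|\le C\sigma . \tag{12}$$

Since $s>0$, the right endpoint of the support is not an atom. So the support has infinitely many points above $x_1$. Fix compact intervals $B_1,B_2\subset(x_1,\infty)$ of positive measure with $\max B_1<\min B_2$.

There are $y_i\in B_i$ with $|h(y_i)-\mathbb Eh|\le\sigma/\sqrt{\mu(B_i)}$. Hence
$$h'(x_1)\le\frac{h(y_2)-h(y_1)}{y_2-y_1}\le C\sigma.$$
In case (b) we have $h'(x_1)\ge0$. In case (a) the same argument to the left of $x_1$ gives $h'(x_1)\ge-C\sigma$.

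It follows that $\operatorname{Var}_\mu g\le C\sigma^2$. Choose $z_i\in B_i$ with $|g(z_i)-\mathbb Eg|\le C\sigma$. By convexity and $g(x_1)=0$,
$$g(z_1)\le\frac{z_1-x_1}{z_2-z_1}\big(g(z_2)-g(z_1)\big)\le C\sigma .$$
Thus $\mathbb Eg\le C\sigma$, and (12) follows.

Write $g=g_R+g_L$, where $g_R=g\mathbf 1_{(x_1,\infty)}$. Both pieces belong to $\mathcal H$, and $I(\cdot,\nu)$ is linear. Lemma 6 and (12) give $I(g_R,\nu)\le C\sigma\sqrt D$.

In case (b), the derivative of $h-g_R$ takes values in $[0,h'(x_1)]$. So Lemma 5 gives $I(h-g_R,\nu)\le C\sigma\sqrt D$.

In case (a), both lemmas also apply after the reflection $x\mapsto-x$, which leaves $I$ and $D$ unchanged. Since $-x_1$ is a median of $-X$, Lemma 6 gives $I(g_L,\nu)\le C\sigma\sqrt D$. By Lemma 5, the affine part contributes at most $|h'(x_1)|\int|Q_\mu-Q_\nu|\le C\sigma\sqrt D$.

In both cases (3) holds with a finite constant. ∎

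## 4. Theorem 1: necessity

It suffices to treat (b), since (a) then follows by applying (b) to $X$ and to $-X$. Assume $K=K^\uparrow(\mu)<\infty$. Taking $n=1$ and $f(x)=x$ in (2) shows that the left tail is sub-Gaussian. We prove (R).

**Step 1: a test inequality.** Suppose $F(y)>0$ and let $\nu=\mu(\cdot\,|(-\infty,y])$. Then $Q_\mu-Q_\nu\ge(Q_\mu-y)_+$. Take a finite sum $h(x)=\sum_jc_j(x-y_j)_+$ with $c_j\ge0$ and $y_j\ge y$.

The functions $\varepsilon^{-1}\int_0^\varepsilon h(x+z)\,dz$ are nondecreasing members of $\mathcal H$ and converge uniformly to $h$ as $\varepsilon\to0$. Their derivatives are at least $\sum_jc_j\mathbf 1_{\{x\ge y_j\}}$. So Theorem 2 gives
$$\sum_jc_j\,\mathbb P(X\ge y_j)(y_j-y)\le\sqrt{2K\log\frac1{F(y)}}\;\Big\|\sum_jc_j(X-y_j)_+\Big\|_2 . \tag{13}$$
If the right endpoint $b$ of the support were an atom, the single term $y_1=b$, with any $y<b$ such that $F(y)>0$, would contradict (13). Hence $s(p)>0$ for all $p$.

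Put
$$\xi_j=\frac{(X-x_j)_+}{p_j},\qquad r_j=\|\xi_j\|_2=\frac{s_j}{p_j},\qquad a=2\sqrt K,\qquad B=1+a .$$
We have $\mathbb P(X>x_j)\le p_j\le\mathbb P(X\ge x_j)$ and $\log(1/F(x_i))\le2p_i$. So for any finite set $S$ of indices $j\ge i$, (13) gives
$$\sum_{j\in S}\frac{x_j-x_i}{\sqrt{p_i}}\le a\,\Big\|\sum_{j\in S}\xi_j\Big\|_2 . \tag{14}$$

**Step 2: one scale.** For $j\ge i$, the triangle inequality gives $s_i\le s_j+(x_j-x_i)\sqrt{p_i}$. That is,
$$r_i\le2^{i-j}r_j+\frac{x_j-x_i}{\sqrt{p_i}} . \tag{15}$$
Taking $S=\{j\}$ in (14), and then using (15), we obtain
$$x_j-x_i\le a\sqrt{p_i}\,r_j,\qquad r_i\le Br_j\qquad(i\le j). \tag{16}$$
For $j\le l$ we also have $\mathbb E(X-x_l)_+\le\sqrt{p_l}\,s_l$. With (16) this gives
$$\mathbb E\,\xi_j\xi_l=\frac{s_l^2+(x_l-x_j)\,\mathbb E(X-x_l)_+}{p_jp_l}\le B\,r_l^2\,2^{-(l-j)/2}. \tag{17}$$

**Step 3: many scales.** The second inequality in (16) is (R) with $\theta=1$. To lower the exponent, fix an integer $L\ge2$ with
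$$L-2B>a\sqrt{24B^3L}.$$
We claim that $r_{i+L}\ge2r_i$ for every $i$.

Suppose not, and let $S=\{i+1,\dots,i+L\}$. By (16), $r_j\le2Br_i$ for all $j\in S$. By (15), the left side of (14) is at least
$$\sum_{j\in S}\big(1-2B\,2^{i-j}\big)r_i\ge(L-2B)r_i.$$
By (17) and the bound $\sum_{j,l\in S}2^{-|j-l|/2}\le6L$, the right side of (14) is at most $a\sqrt{24B^3L}\,r_i$. This contradicts the choice of $L$.

The claim and (16) give $r_j\ge(2B)^{-1}2^{(j-i)/L}r_i$ for $i\le j$. Equivalently,
$$s_i\le2B\,(p_i/p_j)^{1-1/L}s_j .$$
Since $s$ is nondecreasing, (R) follows with $\theta=1-1/L$. ∎

## 5. Examples

We use the formula $s(p)^2=2\int_{q(p)}^\infty(x-q(p))G(x)\,dx$. Here $\asymp$ means equality up to constant factors in the tail.

| Right tail | Order of $s(p)$ as $p\to0$ | Regular? |
|---|---|---|
| $G(x)\asymp x^be^{-cx^a}$ with $a,c>0$ | $p^{1/2}(\log\frac1p)^{1/a-1}$ | yes |
| $G(x)\asymp x^{-a}$ with $a>2$ | $p^{1/2-1/a}$ | yes |
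| $G(b-d)\asymp d^a$ at a finite endpoint $b$, with $a>0$ | $p^{1/2+1/a}$ | exactly when $a>2$ |

Regularity is invariant under translation. So the table gives the positive examples listed after Theorem 1, as well as the threshold for beta laws. For instance, $K(\mu)$ is finite when $\mu$ is the law of a sum of three independent uniform variables, and infinite for a sum of two.

For the Poisson law, take $v=\mathbb P(X\ge j)$ with $j$ large. Then $s(v)^2\ge v$, whereas $s(v/2)^2=\mathbb E(X-j)_+^2=O(v/j)$. So (R) fails.

## 6. Proofs of Theorems 3 and 4

### 6.1 A transport lemma

Let $\mu$ be as in Theorem 3, and write $\mathbb E$ for integration against $\mu$. Let $d\nu=e^{-W}d\mu$ be a probability measure, where $W:\mathbb R^n\to(-\infty,\infty]$ is convex and $\nu$-integrable. Let $T$ be the Brenier map, that is, the unique gradient of a convex function that pushes $\mu$ forward to $\nu$. We use two known facts.

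- **Caffarelli's contraction theorem** [1, 9]. Since $\nabla^2V\le\beta\,\mathrm{Id}$ and $V+W-\alpha|x|^2/2$ is convex, $T$ is $\sqrt\kappa$-Lipschitz. (The case of nonsmooth $W$ follows from the smooth case by approximation and stability of Brenier maps.)
- **The Monge–Ampère equation** [11]. Almost everywhere, $e^{-V}=e^{-(V+W)\circ T}\det\nabla T$.

Put $u(x)=x-T(x)$ and $A=\nabla u$. Almost everywhere, $A$ is symmetric with eigenvalues in $[1-\sqrt\kappa,1)$. Let $\varphi(a)=-a-\log(1-a)$.

**Lemma 7.** *We have*
$$D(\nu|\mu)=\mathbb E\big[V\circ T-V+\nabla V\cdot u\big]+\mathbb E\operatorname{Tr}\varphi(A). \tag{18}$$
*If $g\in L^2(\mu)$ is locally Lipschitz, $\zeta\in L^1(\mu)$, and $\zeta\le\nabla g\cdot u$ almost everywhere, then*
$$\mathbb E\zeta\le\sqrt{\operatorname{Var}g}\;\Big(\mathbb E\big[\nabla^2V\,u\cdot u+\operatorname{Tr}A^2\big]\Big)^{1/2}. \tag{19}$$

*Proof.* Let $\delta=\nabla V\cdot u-\operatorname{div}u$. For a smooth compactly supported vector field $u$, integration by parts gives $\mathbb E\delta=0$ and
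$$\mathbb E\delta^2=\mathbb E[u\cdot\nabla\delta]=\mathbb E\Big[\nabla^2V\,u\cdot u+\sum_{i,j}\partial_iu_j\,\partial_ju_i\Big].$$
Both identities extend to our Lipschitz field by cutoff and mollification, because $u$ and $\nabla V$ grow at most linearly.

The Monge–Ampère equation gives
$$D(\nu|\mu)=-\mathbb E[W\circ T]=\mathbb E\big[V\circ T-V-\log\det(\mathrm{Id}-A)\big].$$
Adding $\mathbb E\delta=0$ proves (18).

For (19), we may assume $\mathbb Eg=0$. Let $\chi_R(x)=\chi(x/R)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ near the origin. Then
$$\mathbb E[\chi_R\zeta]\le\mathbb E[\chi_R\nabla g\cdot u]=\mathbb E\big[g(\chi_R\delta-\nabla\chi_R\cdot u)\big].$$
Let $R\to\infty$ and apply Cauchy–Schwarz. ∎

### 6.2 Proof of Theorem 3

By strong convexity,
$$V\circ T-V+\nabla V\cdot u\ge\frac\alpha2|u|^2\ge\frac1{2\kappa}\nabla^2V\,u\cdot u.$$
On $[1-\sqrt\kappa,1)$ we have $\varphi''\ge1/\kappa$, so $\varphi(a)\ge a^2/(2\kappa)$. Thus (18) and (19) give
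$$\mathbb E\zeta\le\sqrt{2\kappa\operatorname{Var}(g)\,D(\nu|\mu)} . \tag{20}$$

Let $E=\{f\le y\}$ have positive measure, and take $\nu=\mu(\cdot|E)$. Then $D(\nu|\mu)=\log(1/\mu(E))$. Since $T$ maps into $E$, convexity gives
$$f-y\le f-f\circ T\le\nabla f\cdot u\quad\text{almost everywhere.}$$
Taking $g=f$ and $\zeta=f-y$ in (20) proves the first inequality.

For the second, put $b=\mathbb E(f-M)_+$ and $y=M-tb$. Since $M>\inf f$, the set $\{f=M\}$ lies in the boundary of a convex set and is therefore null. By Markov's inequality, the set $S=\{M<f<M+4b\}$ has measure at least $1/4$. Take
$$g=\min\{(f-M)_+,4b\},\qquad\zeta=tb\,\mathbf 1_S .$$
Almost everywhere $\nabla g=\mathbf 1_S\nabla f$, so $\zeta\le\nabla g\cdot u$. Also $\mathbb Eg^2\le4b^2$. Now (20) gives $tb/4\le2b\sqrt{2\kappa\log(1/\mu(E))}$, which is the second inequality.

For optimality, take $n=1$ and $f(x)=x$. Let $V'(0)=0$, and let $V''$ be continuous with values in $[\alpha,\beta]$, equal to $\beta$ on $[-R,\infty)$ and to $\alpha$ on $(-\infty,-R-1]$. If $\sigma_R^2$ is the variance of this law, then
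$$\log\mu(f\le\mathbb Ef-t\sigma_R)\sim-\alpha\sigma_R^2t^2/2\qquad(t\to\infty).$$
Since $\sigma_R^2\to1/\beta$ as $R\to\infty$, the constant $1/(2\kappa)$ cannot be increased. ∎

### 6.3 Proof of Theorem 4

Now $\mu$ is the standard Gaussian measure, so $\kappa=1$. For $\lambda\ge0$ put
$$d\nu_\lambda=\frac{e^{-\lambda N}}{\mathbb Ee^{-\lambda N}}\,d\mu,\qquad m_\lambda=\int N\,d\nu_\lambda,\qquad b=1-\frac{m_\lambda}m,$$
and
$$D=D(\nu_\lambda|\mu)=-\lambda m_\lambda-\log\mathbb Ee^{-\lambda N}.$$
The function $m_\lambda$ has derivative $-\operatorname{Var}_{\nu_\lambda}N<0$ and decreases from $m$ to $0$. So we may use $b\in[0,1)$ as the parameter. Markov's inequality applied to $e^{-\lambda N}$, and differentiation, give
$$\mathbb P\big(N(Z)\le(1-b)m\big)\le e^{-D},\qquad(1-b)\frac{dD}{db}=\lambda m_\lambda . \tag{21}$$
Put $\Gamma(b)=b^2/2+\varphi(b)$. Since $e^{-\Gamma(1-\varepsilon)}=\varepsilon e^{(1-\varepsilon^2)/2}$, it suffices to prove $D\ge k\Gamma(b)$.

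Fix $\lambda>0$ and apply Section 6.1 to $\nu_\lambda$. The eigenvalues of $A$ lie in $[0,1)$. Let
$$e_0=\mathbb E|u|^2,\qquad e_1=\mathbb E\operatorname{Tr}A,\qquad e_2=\mathbb E\operatorname{Tr}A^2 .$$
We have four relations.

1. $D=\frac12e_0+\mathbb E\operatorname{Tr}\varphi(A)$. This is (18).
2. $2kb^2\le e_0+e_2$. This is (19) with $g=N$ and $\zeta=N-N\circ T$, for which $\mathbb E\zeta=mb$.
3. $e_0\le e_2$. Both measures are even, so $T$ is odd by uniqueness. Thus $\mathbb Eu=0$, and the Gaussian Poincaré inequality applies to each coordinate of $u$.
4. $\lambda m_\lambda=2e_1-e_0$. Integration by parts under $\nu_\lambda$, together with $x\cdot\nabla N=N$, gives $\lambda m_\lambda=n-\mathbb E|T|^2$. Expanding the square and using $\mathbb E[x\cdot u]=e_1$ gives the claim.

The function $\psi(a)=\varphi(a)/a=\sum_{j\ge2}a^{j-1}/j$ is strictly convex on $[0,1)$ and vanishes at $0$. Write its tangent line at $b$ as $a\mapsto\xi a-\eta$. Then $\xi\ge\frac12$ and $0<\eta<\xi$. Moreover,
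$$\varphi(a)\ge\xi a^2-\eta a\qquad(0\le a<1),$$
with equality at $a=b$.

Put $c=\xi+\frac{1-\eta}2>0$. Using relations 1 and 4, then relation 3 together with $\xi\ge\frac{1-\eta}2$, and then relation 2, we get
$$D+\frac\eta2\lambda m_\lambda\ \ge\ \frac{1-\eta}2e_0+\xi e_2\ \ge\ \frac c2(e_0+e_2)\ \ge\ ckb^2 .$$
On the other hand, $(1-b)\Gamma'(b)=2b-b^2$ and $\varphi(b)=\xi b^2-\eta b$. Hence
$$\Gamma(b)+\frac\eta2(1-b)\Gamma'(b)=cb^2 .$$
By (21), the function $H(b)=D-k\Gamma(b)$ therefore satisfies
$$H(b)+\frac{\eta(b)}2(1-b)H'(b)\ge0\quad(0<b<1),\qquad H(0)=0 .$$
So $H'>0$ wherever $H<0$. If $H(b_1)<0$, then $H$ would increase from its last zero before $b_1$ to a negative value, which is impossible. Thus $H\ge0$, and (4) is proved.

Finally, take $N$ to be the Euclidean norm. Then $m^2/n\to1$ and $\sigma^2\to\frac12$, so $k/n\to1$. Cramér's theorem for $\sum_iZ_i^2$ gives
$$\frac1k\log\mathbb P\big(|Z|\le\varepsilon m\big)\to\log\varepsilon+\frac{1-\varepsilon^2}2 .$$
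Hence the base in (4) is optimal for every $\varepsilon$. ∎
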